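\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\ok}{\ \rule{4pt}{6pt}\medskip}
\newcommand{\step}{\smallskip\noindent$\blacktriangleright$\ }
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\mrp}{$\mathfrak{M}$rp}
\newcommand{\sH}{$s\mathcal{H}$}

\title{A short proof of the martingale representation theorem\\ for progressively enlarged filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

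\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $\GG$ be obtained by progressively enlarging a filtration $\FF$ with a random time $\tau$. Jeanblanc and Song showed how the martingale representation property passes from $\FF$ to $\GG$ when the time after $\tau$ is covered by intervals carrying \sH-measures. We give a short proof of their theorem, with no additional hypothesis. One bracket identity, used once before $\tau$ and once after $\tau$, shows that a bounded martingale orthogonal to the driving processes has zero quadratic variation.

\medskip
\noindent\textbf{Key words.} Progressive enlargement of filtration, martingale representation, orthogonal martingales, change of probability, $(\mathcal{H}')$-hypothesis.

\medskip
\noindent\textbf{MSC class.} 60G07, 60G44, 91G40.

\section{Introduction}

In a default risk model, the market observes a reference filtration $\FF$ together with the occurrence of a default time $\tau$. The hedging of defaultable claims depends on whether the resulting filtration $\GG$ inherits the martingale representation property from $\FF$. This was first studied for special classes of random times: honest times \cite{barlow,Jeulin}, times satisfying the immersion condition \cite{Kusuoka}, and times with a conditional density \cite{CJZ}.

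Jeanblanc and Song \cite{JS} found a common framework. Suppose that $W$ has the representation property in $\FF$ and that $\FF$-martingales are $\GG$-semimartingales. Suppose also that $(\tau,\infty)$ is covered by countably many random intervals, on each of which an equivalent probability, called an \sH-measure, turns $\FF$-martingales into $\GG$-martingales. Then the $\GG$-martingale part $\Wt$ of $W$ represents all $\GG$-martingales after $\tau$ \cite[Theorem 4.2]{JS}. Together with the compensated default indicator, it represents all $\GG$-martingales as soon as $\G_\tau$ and $\G_{\tau-}$ agree on $\{0<\tau<\infty\}$, and there is a converse \cite[Theorem 5.1]{JS}. These two statements form the theorem proved here, as Theorems \ref{after} and \ref{main}. (Numbers in \cite{JS} refer to the arXiv version.)

Later work gives explicit representations up to $\tau$ \cite{AJR,CDV} and after an honest time \cite{CA}, and treats times meeting $\FF$-stopping times under immersion \cite{CT}. We know of no proof of the theorem under the general covering condition other than the original one.

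That proof attaches a new filtration to each covering interval and develops the properties of these filtrations in an appendix. It proves a representation theorem in each of them and carries it back to the original probability. The local representations are then glued together. This requires an analysis of jumps, first at predictable times and then at the right ends of the intervals, because a $\GG$-martingale need not be adapted to the local filtration at the right end.

The proof below constructs no local representation and does all its computations in $\GG$. We take a bounded martingale $N$ orthogonal to the driving processes and show that $[N]=0$. The tool is the identity
\[
\int_0^\cdot U_s\,d[N]_s=[\,UN-N_-\cdot U,\ N\,].
\]
Before $\tau$, we take for $U$ the Az\'ema supermartingale. The right-hand side is then a local martingale, so both sides vanish (Section \ref{sec-before}). On a covering interval $(S,T)$, we take for $U$ the density of the original probability with respect to the \sH-measure. The process $UN-N_-\cdot U$ then does not move on that interval (Section \ref{sec-after}). We claim nothing at the time $T$ itself, and nothing is needed there, since the \emph{open} intervals already cover $(\tau,\infty)$. Gluing reduces to the countable subadditivity of the measure $d[N]$.

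Several ingredients are borrowed. The orthogonality criterion is due to Jacod and Yor \cite{JY,Jacod} and is used in \cite{JS} as well. Testing against products of a function of $\tau$ and an $\F_T$-measurable variable comes from \cite[Theorem 4.1]{JS}. Song \cite{Song} uses the same test variables on $[S,T)$ to obtain a different property, the optional splitting formula. The process $UN-N_-\cdot U$ is a form of the Girsanov--Meyer transform \cite[Chapter III]{Protter}; see \cite{AF} for representation under changes of probability in general. The projection $P$ in Section \ref{sec-before} is the usual one of credit risk theory and also underlies the explicit formula of \cite[Theorem 3.1]{JS}. We neither use nor reprove that formula. No result proved in \cite{JS} enters Sections \ref{sec-prelim}--\ref{sec-whole}.

\section{Preliminary results}\label{sec-prelim}

\subsection{A bracket identity}

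Filtrations satisfy the usual conditions, and relations between random variables or random sets hold almost surely. We write $\PP[\,\cdot\,]$ for expectation under $\PP$, $X^R$ for $X$ stopped at $R$, and $[X]$ for $[X,X]$. Stochastic integrals $J\cdot X$ and brackets are null at the origin. We use three textbook facts (see \cite{JSh,Protter}).

\begin{itemize}
\item[(a)] Brackets, and integrals of locally bounded predictable processes, are unchanged by an equivalent change of probability. They are also unchanged by an enlargement of the filtration in which the processes remain semimartingales. If $X$ vanishes on $[0,R)$, so does $[X,Y]$.
\item[(b)] (Yoeurp's lemma, \cite[I.4.49]{JSh}.) If $M$ is a local martingale and $C$ is predictable with finite variation, then $[M,C]$ is a local martingale.
\item[(c)] (\cite[III.3.8]{JSh}.) Let $\PP\sim\Q$ and let $U$ be the density process of $\Q$ with respect to $\PP$. Then $U$ is a strictly positive $\PP$-martingale, and $UM$ is a $\PP$-local martingale for every $\Q$-local martingale $M$.
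\end{itemize}

For semimartingales $U$ and $M$ with $M_0=0$, set
\begin{equation}\label{diamond}
U\diamond M:=UM-M_-\cdot U=U_-\cdot M+[U,M].
\end{equation}
When $M$ has finite variation, this is the Stieltjes integral $\int_0^\cdot U_s\,dM_s$.

\begin{Lemma}\label{bracket}
For every semimartingale $Y$, we have $[U\diamond M,Y]=U\diamond[M,Y]$. In the situation of {\rm(c)}, if $M$ is a $\Q$-local martingale, then $U\diamond M$ is a $\PP$-local martingale.
\end{Lemma}

\proof By the last expression in (\ref{diamond}), both sides of the identity equal $U_-\cdot[M,Y]+\sum\Delta U\,\Delta M\,\Delta Y$. For the second assertion, $UM$ and $M_-\cdot U$ are $\PP$-local martingales. \ok

\subsection{The representation property}

Let $M=(M^1,\dots,M^k)$ be a $(\Q,\FF)$-local martingale. We write \mrp$(\Q,\FF,M)$ if every $(\Q,\FF)$-local martingale null at the origin is a vector stochastic integral $J\cdot M$. The following criterion holds on any stochastic basis. It comes from the Hahn--Banach theorem in $\mathcal{H}^1$ and the local boundedness of BMO martingales.

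\begin{Lemma}[{\cite{JY}, \cite[(4.12) and (4.67)]{Jacod}}]\label{criterion}
Suppose that the only bounded martingale $N$ with $N_0=0$ for which all the $[N,M^i]$ are local martingales is $N=0$. Then \mrp$(\Q,\FF,M)$ holds.
\end{Lemma}

\subsection{The enlarged filtration}

Fix a stochastic basis $(\Omega,\mathcal{A},\Q,\FF)$ and a random time $\tau$ with values in $[0,\infty]$. Let $\G_t=\bigcap_{s>t}(\F_s\vee\sigma(\tau\wedge s))$, completed with the null sets of $\F_\infty\vee\sigma(\tau)$. Unless stated otherwise, martingales are relative to $(\Q,\GG)$. Put
\[
D=\{0<\tau<\infty\},\qquad H=\ind_{[\tau,\infty)},\qquad L=\ind_DH-\Lambda,
\]
where $\Lambda$ is the $\GG$-predictable compensator of $\ind_DH$. Let $Z$ be the c\`adl\`ag $\FF$-supermartingale $Z_t=\Q[t<\tau\,|\,\F_t]$. Two more standard facts are needed.

\begin{itemize}
\item[(d)] Every $\G_t$-measurable variable agrees on $\{t<\tau\}$ with an $\F_t$-measurable one, and $Z>0$ on $[0,\tau)$ \cite[Chapitre IV]{Jeulin}.
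\item[(e)] We have $D\in\G_{\tau-}$. On $D$, the $\G_{\tau-}$-measurable variables are exactly the values $k_\tau$ of the $\GG$-predictable processes $k$.
\end{itemize}

The following assumption is in force from now on.

\begin{assumption}\label{standing}
\begin{itemize}
\item[\rm(i)] \mrp$(\Q,\FF,W)$ holds for some $W=(W^1,\dots,W^d)$.
\item[\rm(ii)] \emph{$(\mathcal{H}')$-hypothesis.} Every $(\Q,\FF)$-local martingale is a $(\Q,\GG)$-semimartingale.
\end{itemize}
\end{assumption}

Then $W$ is a special $\GG$-semimartingale. We write $W=\Wt+\Gamma$, where $\Wt$ is a local martingale and $\Gamma$ is $\GG$-predictable with finite variation and null at the origin. A bounded $\FF$-semimartingale $Y$ is special, so by (i) it has the form
\begin{equation}\label{Y}
Y=Y_0+J\cdot W+C,
\end{equation}
where $J$ and $C$ are $\FF$-predictable, $C$ has finite variation, and the integral is taken in $\FF$.

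\subsection{Martingales orthogonal to $\FF$}

\begin{definition}
$\NN$ is the set of bounded martingales $N$ with $N_0=0$ such that $[N,Y]$ is a local martingale for every bounded $\FF$-semimartingale $Y$.
\end{definition}

If $N\in\NN$ and $R$ is a $\GG$-stopping time, then $N^R$ and $N-N^R$ belong to $\NN$, since $[N^R,Y]=[N,Y]^R$.

\begin{Lemma}\label{orth}
Let $N$ be a bounded martingale with $N_0=0$. If all the $[N,\Wt^i]$ are local martingales, then $N\in\NN$.
\end{Lemma}

\proof By (b), each $[N,W^i]$ is a local martingale. Take $Y$ as in (\ref{Y}) and put $I_n=\ind_{\{|J|\le n\}}$. By (a) and (b),
\[
I_n\cdot[N,Y]=\sum_{i=1}^d(I_nJ^i)\cdot[N,W^i]+I_n\cdot[N,C]
\]
is a local martingale. The process $[N,Y]$ has finite variation and bounded jumps, so it has a compensator $A$. We have just shown that $I_n\cdot A=0$ for all $n$. Hence $A=0$. \ok

\section{Orthogonal martingales before $\tau$}\label{sec-before}

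\begin{Theorem}\label{before}
If $N\in\NN$ and $\Delta_\tau N=0$ on $D$, then $N^\tau=0$.
\end{Theorem}

\proof We may assume $N=N^\tau$. Let $P$ be the $\FF$-optional projection of $N(1-H)$, and let $c$ be a bound for $|N|$. The process $(c+N)(1-H)$ is a bounded c\`adl\`ag supermartingale, so its projection $cZ+P$ is a bounded c\`adl\`ag $\FF$-supermartingale. Thus $Z$ and $P$ are bounded $\FF$-semimartingales.

By (d), $P_t=Z_tN_t$ on $\{t<\tau\}$, and by right continuity $P=ZN$ on $[0,\tau)$. So $[ZN-P,N]$ vanishes on $[0,\tau)$. It then vanishes everywhere, because $N$ does not jump at $\tau$ and is constant afterwards. Lemma \ref{bracket} now gives
\[
\int_0^\cdot Z_s\,d[N]_s=[Z\diamond N,N]=[P,N]-N_-\cdot[Z,N].
\]
The right-hand side is a local martingale, since $N\in\NN$. The left-hand side is nondecreasing and starts from $0$, so it is null. As $Z>0$ on $[0,\tau)$, we get $[N]=0$ on $[0,\tau)$, and therefore everywhere. Hence $N=0$. \ok

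\section{\mrp\ after $\tau$}\label{sec-after}

\subsection{Admissible intervals and \sH-measures}

\begin{definition}\label{admissible}
Let $S$ be a $\GG$-stopping time and $T$ an $\FF$-stopping time. The random interval $(S,T)$ is \emph{admissible} if there is a probability $\PP$, equivalent to $\Q$ on $\G_\infty$, such that $X-X^S$ is a $(\PP,\GG)$-martingale for every bounded $(\Q,\FF)$-martingale $X$ with $X=X^T$. The \emph{covering condition} holds if $(\tau,\infty)$ is contained in a countable union of admissible intervals.
\end{definition}

Let us check that this condition follows from the hypothesis of \cite{JS}. That hypothesis asks for $(\tau,\infty)$ to be a countable union of intervals $(S,T)$, with $S\ge\tau$ a $\GG$-stopping time and $T$ an $\FF$-stopping time, each carrying an \emph{\sH-measure}. This is a probability $\PP\sim\Q$ on $\G_\infty$ under which, for every $(\Q,\FF)$-local martingale $X$, the process
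\[
X^{(S,T]}_t=X_{S\vee(t\wedge T)}-X_S
\]
is a local martingale in a filtration $(\G_t^{(S,T]})$. By definition, $\G^{(S,T]}_t$ consists of the sets that agree on $\{S\vee t<T\}$ with a set of $\G_{S\vee t}$, and on the complement with a set of a certain $\sigma$-algebra $\G^*_{S\vee T}$. We only need that it contains $B\cap\{S\vee t<T\}$ for all $B\in\G_t$.

\begin{Lemma}\label{translate}
If $(S,T]$ carries an \sH-measure $\PP$, then $(S,T)$ is admissible.
\end{Lemma}

\proof Let $X=X^T$ be a bounded $(\Q,\FF)$-martingale. Then $X^{(S,T]}=X-X^S$. This process is $\GG$-adapted and, being bounded, it is a true $\PP$-martingale in $(\G^{(S,T]}_t)$. For $s<t$, its increment between $s$ and $t$ vanishes outside $\{S\vee s<T\}$. So for $B\in\G_s$, the $\PP$-integral of this increment over $B$ equals its integral over $B\cap\{S\vee s<T\}\in\G_s^{(S,T]}$, which is zero. \ok

\subsection{Orthogonal martingales on an admissible interval}

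\begin{Theorem}\label{local}
If $N\in\NN$ vanishes on $[0,\tau)$, then the measure $d[N]$ does not charge any admissible interval $(S,T)$.
\end{Theorem}

\proof Replacing $N$ by $N-N^S$, we may assume that $N$ also vanishes on $[0,S]$. We must then show that $[N]=0$ on $[0,T)$.

Let $\PP$ be as in Definition \ref{admissible}, let $U$ be the $\GG$-density process of $\Q$ with respect to $\PP$, and put
\[
V=U\diamond N=UN-N_-\cdot U.
\]
Like $N$, the process $V$ vanishes on $[0,S]$ and on $[0,\tau)$. It is a $\PP$-local martingale by Lemma \ref{bracket}. Since $U\diamond N^R=V^R$ for every stopping time $R$, we may stop $N$ and assume that $\sup_t|V_t|$ is $\PP$-integrable.

\step Fix $A\in\F_T$ and let $X_t=\Q[A\,|\,\F_t]$, so that $X=X^T$. As $V_-$ vanishes on $[0,S]$, integration by parts and Lemma \ref{bracket} give
\[
VX=X_-\cdot V+V_-\cdot(X-X^S)+U\diamond[N,X].
\]
All three terms are $\PP$-local martingales: the first because $V$ is one, the second by admissibility, and the third by Lemma \ref{bracket}, since $[N,X]$ is a $\Q$-local martingale. Being dominated by $\sup_t|V_t|$, the product $VX$ is a uniformly integrable $\PP$-martingale. It starts from $0$ and ends at $V_\infty\ind_A$. Therefore, for every $u\ge0$,
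\[
\PP[V_\infty\ind_A]=0,\qquad
\PP[V_\infty\ind_A\ind_{\{u<\tau\}}]=\PP[V_uX_u\ind_{\{u<\tau\}}]=0 .
\]
The sets $A$ and $A\cap\{u<\tau\}$ form a $\pi$-system generating $\F_T\vee\sigma(\tau)$. Hence
\begin{equation}\label{zero}
\PP[V_\infty\,|\,\F_T\vee\sigma(\tau)]=0 .
\end{equation}

\step Let $B\in\G_t$; we argue up to null sets. For $s>t$ we have $B\in\F_s\vee\sigma(\tau)$. Since $T$ is an $\FF$-stopping time, it follows that $B\cap\{s\le T\}\in\F_T\vee\sigma(\tau)$. Letting $s\downarrow t$, we see that $B\cap\{t<T\}$ belongs to $\F_T\vee\sigma(\tau)$ as well as to $\G_t$. By (\ref{zero}),
\[
\PP[V_t\ind_{B\cap\{t<T\}}]=\PP[V_\infty\ind_{B\cap\{t<T\}}]=0 .
\]
Thus $V_t=0$ on $\{t<T\}$, and by right continuity $V=0$ on $[0,T)$.

\step By Lemma \ref{bracket} and (a), $\int_0^\cdot U_s\,d[N]_s=[V,N]$ vanishes on $[0,T)$. Since $U>0$, so does $[N]$. \ok

\subsection{The representation after $\tau$}

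\begin{Theorem}[{\cite[Theorem 4.2]{JS}}]\label{after}
Under Assumption \ref{standing} and the covering condition, \mrp$(\Q,\GG',\Wt-\Wt^\tau)$ holds in the filtration $\GG'=(\G_{\tau\vee t})_{t\ge0}$.
\end{Theorem}

\proof The $\GG'$-local martingales null at the origin are exactly the $\GG$-local martingales that vanish on $[0,\tau]$. Indeed, if $M_t=\Q[\xi\,|\,\G_t]$, then $\Q[\xi\,|\,\G'_t]=M_{\tau\vee t}$. This process starts from $0$ if and only if $M^\tau=0$, and in that case it equals $M$. The statement localizes: $\GG$-stopping times are $\GG'$-stopping times, and for a $\GG'$-stopping time $R$, the time $R\vee\tau$ is a $\GG$-stopping time with $M^{R\vee\tau}=M^R$ whenever $M^\tau=0$.

In particular, $\Wt-\Wt^\tau$ is a $\GG'$-local martingale. Let $N$ be a bounded $\GG'$-martingale, null at the origin, whose brackets with the components of $\Wt-\Wt^\tau$ are $\GG'$-local martingales. Then $N$ is a $\GG$-martingale with $N^\tau=0$, and these brackets are $\GG$-local martingales equal to the $[N,\Wt^i]$. By Lemma \ref{orth}, $N\in\NN$. By Theorem \ref{local} and the covering condition, $d[N]$ does not charge $(\tau,\infty)$. So $N=0$, and Lemma \ref{criterion} applies. \ok

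\section{\mrp\ on the whole half-line and the $\sigma$-algebras at $\tau$}\label{sec-whole}

We write $D\cap\G_\tau$ and $D\cap\G_{\tau-}$ for the traces of these $\sigma$-algebras on $D$.

\begin{Theorem}[{\cite[Theorem 5.1]{JS}}]\label{main}
Under Assumption \ref{standing} and the covering condition, the following are equivalent.
\begin{itemize}
\item[\rm(1)] \mrp$(\Q,\GG,(\Wt,L))$ holds and $\ind_DW_\tau$ is $\G_{\tau-}$-measurable.
\item[\rm(2)] $D\cap\G_\tau=D\cap\G_{\tau-}$.
\end{itemize}
\end{Theorem}

\proof Assume (2). The measurability of $\ind_DW_\tau$ is immediate. Let $N$ be a bounded martingale with $N_0=0$ such that $[N,L]$ and all the $[N,\Wt^i]$ are local martingales. By Lemma \ref{orth}, $N\in\NN$. Put $\xi=\ind_D\Delta_\tau N$. By (b),
\[
\xi H=[N,L]+[N,\Lambda]
\]
is a local martingale. By (2) and (e), $\xi=k_\tau$ on $D$ for some bounded predictable $k$. Then $\xi^2H=k\cdot(\xi H)$ is a nonnegative local martingale null at the origin, so $\xi=0$. Theorem \ref{before} gives $N^\tau=0$. Theorem \ref{local} and the covering condition then show that $d[N]$ does not charge $(\tau,\infty)$. Hence $N=0$, and Lemma \ref{criterion} yields (1).

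The converse is the jump computation of \cite{JS}. Assume (1), take $B\in\G_\tau$, and write the martingale $M_t=\Q[B\,|\,\G_t]$ as $M_0+(J,K)\cdot(\Wt,L)$. On $D$,
\[
\ind_B=M_\tau=M_{\tau-}+J_\tau^\top(W_\tau-W_{\tau-}-\Delta_\tau\Gamma)+K_\tau(1-\Delta_\tau\Lambda).
\]
By (1) and (e), the right-hand side is $\G_{\tau-}$-measurable on $D$. This proves (2). \ok

\begin{rem}\rm
For martingales stopped at $\tau$, this proof does not use the covering condition. It therefore also gives the equivalence for the stopped filtration $(\G_{t\wedge\tau})$ and the driving process $(\Wt^\tau,L)$, which is \cite[Theorem 3.2]{JS}.
\end{rem}

The main theorem is now proved. Theorem \ref{local} also gives a way to verify (2). The next statement contains \cite[Theorem 5.2]{JS}, where the intervals cover $(0,\infty)$ and $\tau$ avoids the $\FF$-stopping times, so that $W_\tau=W_{\tau-}$ on $D$.

\begin{Theorem}\label{equal}
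Suppose that Assumption \ref{standing} holds and that $\ind_DW_\tau$ is $\G_{\tau-}$-measurable. Suppose that there are countably many admissible intervals whose union contains $\tau$ on $D$. Then $D\cap\G_\tau=D\cap\G_{\tau-}$.
\end{Theorem}

\proof Let $B\in\G_\tau$ and $\xi=\ind_D(\ind_B-\Q[B\,|\,\G_{\tau-}])$. For every bounded $\G_{\tau-}$-measurable $\eta$, the process $\eta\xi H$ is a martingale, because $G\cap\{s<\tau\le t\}\in\G_{\tau-}$ for all $G\in\G_s$. In particular, $N=\xi H$ is a martingale. For $Y$ as in (\ref{Y}), the variable $\eta=\ind_D\Delta_\tau Y=\ind_D(J_\tau^\top\Delta_\tau W+\Delta_\tau C)$ is bounded and $\G_{\tau-}$-measurable, and $[N,Y]=\eta\xi H$. So $N\in\NN$. Since $N$ vanishes on $[0,\tau)$ and $[N]=\xi^2H$, Theorem \ref{local} gives $\xi=0$. \ok

\section{Examples}

By Theorems \ref{main} and \ref{equal}, \mrp$(\Q,\GG,(\Wt,L))$ holds under Assumption \ref{standing} whenever $\ind_DW_\tau$ is $\G_{\tau-}$-measurable and $(0,\infty)$ is covered by countably many admissible intervals. Under the immersion condition, $(0,\infty)$ is itself admissible, with $\PP=\Q$.

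Under the density hypothesis and in the evolution model, Jeanblanc and Song construct \sH-measures on intervals covering $(0,\infty)$ and check that $\tau$ avoids the $\FF$-stopping times \cite[Sections 6.3 and 7]{JS}. For an honest time in a filtration whose martingales are all continuous, they construct a covering of $(\tau,\infty)$ \cite[Section 6.2]{JS}. These constructions are direct changes of probability, and we do not repeat them. By Lemma \ref{translate}, the intervals they produce are admissible, so the theorems above apply to these models.

\begin{thebibliography}{99}

\bibitem{AF} A. Aksamit and C. Fontana. Martingale spaces and representations under absolutely continuous changes of probability. \emph{Electron. Commun. Probab.} 24 (2019), no.~62.

\bibitem{AJR} A. Aksamit, M. Jeanblanc and M. Rutkowski. Integral representations of martingales for progressive enlargements of filtrations. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1512.03992.

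\bibitem{barlow} M. T. Barlow. Study of a filtration expanded to include an honest time. \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978), 307--323.

\bibitem{CJZ} G. Callegaro, M. Jeanblanc and B. Zargari. Carthaginian enlargement of filtrations. \emph{ESAIM Probab. Stat.} 17 (2013). arXiv:1111.3073.

\bibitem{CT} A. Calzolari and B. Torti. Thin-thick approach to martingale representations on progressively enlarged filtrations. arXiv:2406.08983.

\bibitem{CA} T. Choulli and F. Alharbi. Representation for martingales living after a random time with applications. arXiv:2203.11072.

\bibitem{CDV} T. Choulli, C. Daveloose and M. Vanmaele. A martingale representation theorem and valuation of defaultable securities. \emph{Math. Finance} 30 (2020). arXiv:1510.05858.

\bibitem{Jacod} J. Jacod. \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Math. 714, Springer, 1979.

\bibitem{JSh} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

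\bibitem{JY} J. Jacod and M. Yor. \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38 (1977), 83--125.

\bibitem{JS} M. Jeanblanc and S. Song. Martingale representation property in progressively enlarged filtrations. \emph{Stochastic Process. Appl.} 125 (2015). arXiv:1203.1447.

\bibitem{Jeulin} T. Jeulin. \emph{Semi-martingales et grossissement d'une filtration}. Lecture Notes in Math. 833, Springer, 1980.

\bibitem{Kusuoka} S. Kusuoka. A remark on default risk models. \emph{Adv. Math. Econ.} 1 (1999), 69--82.

\bibitem{Protter} P. Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.

\bibitem{Song} S. Song. Optional splitting formula in a progressively enlarged filtration. \emph{ESAIM Probab. Stat.} 18 (2014). arXiv:1208.4149.

\end{thebibliography}

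\end{document}
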